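\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Atheorem}{Theorem}
\renewcommand{\theAtheorem}{\Alph{Atheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\AA{\mathbf{A}}
\def\NN{\mathbf{N}}
\def\PP{\mathbf{P}}
\def\RR{\mathbf{R}}
\def\ZZ{\mathbf{Z}}
\def\SS{\mathbf{S}}
\def\K{\mathcal{K}}
\def\OO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cQ{\mathcal{Q}}
\def\GL{\mathrm{GL}}
\def\Sym{\mathrm{Sym}}
\def\Tor{\operatorname{Tor}}
\def\rk{\operatorname{rk}}
\def\ord{\operatorname{ord}}
\def\mult{\operatorname{mult}}

\title{Syzygies and Schur expansions of matrix orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

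\begin{abstract}
Berget and Fink proved that the equivariant $K$-class of the closure of a $\GL_r\times(k^\times)^n$ orbit of $r$-by-$n$ matrices is a matroid invariant, and gave a rational formula for it. We show that the individual terms of the equivariant minimal free resolution are matroid invariants exactly when $r\le2$, $n-r\le2$ or $(r,n)=(3,6)$. We also expand the corresponding Hilbert series in irreducible characters, for every matroid, realizable or not. Each coefficient is a sum of Schubert coefficients of matroids, hence is non-negative, and we determine which coefficients vanish.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic zero and integers $1\le r\le n$. Put $T=(k^\times)^n$ and $G=\GL_r\times T$. To a matrix $v\in\AA^{r\times n}$ of rank $r$ one attaches the matroid $M$ of its columns and the \emph{matrix orbit closure} $X_v=\overline{\GL_r\,v\,T}$. Let $A=k[x_{ij}]$ be the coordinate ring of $\AA^{r\times n}$, where $x_{ij}$ has character $u_it_j$. The main theorem of Berget and Fink \cite[Theorem~A]{BF22} computes the equivariant $K$-class of $X_v$ from $M$:
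\begin{equation}\label{eq:BF}
\sum_i(-1)^i\operatorname{ch}\Tor_i^A(k[X_v],k)=\K(M),
\end{equation}
where
\[
\K(M)=\sum_{w\in S_n}\ \prod_{j\notin B(w)}\prod_{i\in[r]}(1-u_it_j)\cdot\prod_{i=1}^{n-1}\frac1{1-t_{w_{i+1}}/t_{w_i}}
\]
and $B(w)$ is the basis chosen greedily from the list $w$. The expression $\K(M)$ is a polynomial even when $M$ is not realizable \cite[Theorem~8.3]{BF22}.

This paper refines both sides of \eqref{eq:BF}. On the left, the strongest statement one could hope for is that every summand is a matroid invariant. We find the exact range in which this is true.

\begin{Atheorem}\label{thm:a}
The following are equivalent.
\begin{enumerate}
\item For all $v\in\AA^{r\times n}$ of rank $r$ and all $i$, the $G$-module $\Tor^A_i(k[X_v],k)$ is determined by the matroid of $v$.
\item $r\le2$, or $n-r\le2$, or $(r,n)=(3,6)$.
\end{enumerate}
For every other $(r,n)$, a Vandermonde matrix with distinct nodes and a general matrix give different total Betti numbers, although both have the uniform matroid. For all $(r,n)$, the $\SS^\lambda(k^r)$-isotypic part of each $\Tor_i$ is determined by the matroid if $\lambda$ is a hook or has at most two parts.
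\end{Atheorem}

The assertions about $r\le2$ and about partitions with two parts follow from later work of Berget and Fink \cite{BF24}, which extends the matroid invariance of Betti numbers found by Ardila and Boocher \cite{AB}. For the rest, our main tool is a small complex, built from the Gale dual of $v$, that computes all the multigraded Betti numbers (Theorem~\ref{thm:complex}). Equivalently, it computes the cohomology of Schur functors of the dual tautological quotient bundle, which was left open in \cite[Remark~5.3]{BF22}. Eur \cite{Eur} proved matroid invariance for the cohomology of exterior and symmetric powers of tautological bundles. Theorem~\ref{thm:a} shows that this does not extend to all Schur functors.

The right side of \eqref{eq:BF} involves a great deal of cancellation. It does not display the multiplicities of the irreducible representations in $k[X_v]$, and for a non-realizable matroid it does not show that the would-be multiplicities are non-negative. Our second result addresses both points.

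For $a\in\NN^n$ let $M^a$ be the matroid obtained by replacing each $j$ with $a_j$ parallel copies, and write $a(J)=\sum_{j\in J}a_j$ and $|a|=a([n])$. For a matroid $N$ let $N^{(h)}$ be obtained by truncating $N$ to rank $h$ and then adding one element freely. If $N$ has $|\lambda|+1$ elements, let $d_\lambda(N)$ be its Schubert coefficient, defined in \eqref{eq:d}. For connected $N$ this is the coefficient, in the Chow class of $N$, of the Schubert class dual to $s_\lambda$.

\begin{Atheorem}\label{thm:b}
Let $M$ be any matroid of rank $r$ on $[n]$, and write
\[
\frac{\K(M)}{\prod_{i,j}(1-u_it_j)}=\sum_{\lambda,a}m_{\lambda,a}(M)\,s_\lambda(u)\,t^a,
\]
where $\lambda$ has at most $r$ parts and $|a|=|\lambda|$.
\begin{enumerate}
\item For $a\ne0$,
\[
m_{\lambda,a}(M)=\sum_{h=1}^{\rk M^a}d_\lambda\bigl((M^a)^{(h)}\bigr),
\]
and every term of this sum is non-negative.
\item $m_{\lambda,a}(M)>0$ if and only if $a(J)\le\lambda_1+\dots+\lambda_{\rk J}$ for all $J\subseteq[n]$.
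\end{enumerate}
\end{Atheorem}

The non-negativity of the numbers $d_\lambda$, conjectured in \cite[Conjecture~9.13]{BF22}, is a recent theorem of Larson and Stapledon \cite{LS}. Our contribution in (1) is the identity, which carries their result from the Chow ring to every coefficient of the Hilbert series. For realizable $M$, part (2) amounts to Gamas's theorem on symmetrized tensors \cite{Gamas}. For arbitrary loopless $M$, the closest earlier result is due to Wang \cite{Wang}, extending \cite{BF24}: the specialization of $\K(M)$ at $t_j=1$ is the $K$-polynomial of a Cohen--Macaulay simplicial complex. That gives positivity of the coefficients of monomials in $u$, rather than of Schur polynomials. In a different direction, Larson \cite{Larson} has shown that $X_v$ is $F$-rational in positive characteristic.

Matrix orbit closures were introduced in order to decompose the $S_n$-module $\mathfrak S(v)$ generated by the tensor product $v_1\otimes\dots\otimes v_n$ of the columns of $v$; see \cite{BF18} and \cite[Section~7]{BF22}. Theorem~\ref{thm:b} gives the following answer.

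\begin{Atheorem}\label{thm:c}
The Specht module indexed by $\lambda$ occurs in $\mathfrak S(v)$ with multiplicity $\sum_{h=1}^rd_\lambda(M^{(h)})$. The dimension of $\mathfrak S(v)$ is $n!$ times the volume of the independence polytope of $M$. If $M$ is uniform, the multiplicity is the number of standard Young tableaux of shape $\lambda$ with fewer than $r$ descents.
\end{Atheorem}

We do not obtain a tableau rule for general $M$. Nor do we settle the conjectures of \cite[Section~9]{BF22} on the signs in the expansion of $\K(M)$ in Grothendieck polynomials.

\tableofcontents

\section{Background on the permutohedral variety}\label{sec:background}

We refer to \cite{Oxley} for matroids, and to \cite{CLS} and \cite[Sections~2--3]{BEST} for the toric geometry recalled here.

For a non-empty finite set $E$, the permutohedral variety $\Pi_E$ is a smooth projective toric variety with torus $(k^\times)^E/k^\times$. Its rays are generated by the indicator vectors $e_F\in\RR^E/\RR e_E$ of the non-empty proper subsets $F$, and its cones correspond to chains of such subsets. An ordered set partition $\pi=(E_1,\dots,E_p)$ of $E$ gives the chain of sets $E_i\cup\dots\cup E_p$, $i\ge2$. Its orbit closure is $\Pi_\pi=\Pi_{E_1}\times\dots\times\Pi_{E_p}$. The fixed points correspond to the orderings $w$ of $E$, and for these we put
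\[
\epsilon(w)=\prod_{i=1}^{|E|-1}\frac1{t_{w_i}-t_{w_{i+1}}},\qquad
D(w)=\prod_{i=1}^{|E|-1}\frac{t_{w_i}}{t_{w_i}-t_{w_{i+1}}}.
\]

An equivariant Chow class on $\Pi_E$ is a family $f=(f_w)$ of polynomials in the $t_j$ such that $t_b-t_c$ divides $f_w-f_{w'}$ whenever $w$ and $w'$ differ by exchanging adjacent letters $b,c$. The sum $\sum_wf_w\epsilon(w)$ is then a polynomial, so it vanishes if $\deg f<|E|-1$. If $f$ is homogeneous of degree $\dim\Pi_\pi$, localization gives
\begin{equation}\label{eq:loc}
\int_{\Pi_\pi}f=\sum_{w^1,\dots,w^p}f_{w^1\cdots w^p}\,\epsilon(w^1)\cdots\epsilon(w^p),
\end{equation}
where $w^i$ runs over the orderings of $E_i$. We call a homogeneous class \emph{non-negative} if all these numbers are non-negative.

\begin{lemma}\label{lem:displace}
Let $f$ and $f'$ be non-negative classes of complementary degrees $\dim\Pi_\pi$ and $\dim\Pi_{\pi'}$. If the cones of $\pi$ and $\pi'$ together span $\RR^E/\RR e_E$, then
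\[
\int_{\Pi_E}ff'\ \ge\ \int_{\Pi_\pi}f\cdot\int_{\Pi_{\pi'}}f'.
\]
\end{lemma}
\begin{proof}
For a generic vector $\xi$, the fan displacement rule \cite[Theorem~3.2]{FS} writes the left side as a positive integer combination of products like the one on the right. There is one product for each pair of cones $\sigma,\sigma'$ of the appropriate dimensions with $\xi\in\sigma-\sigma'$. For the given pair, $\sigma-\sigma'$ is full-dimensional, so we may choose $\xi$ in it.
\end{proof}

Let $N$ be a matroid on $E$ and let $|\lambda|=|E|-1$. The \emph{Schubert coefficient}
\begin{equation}\label{eq:d}
d_\lambda(N)=\sum_ws_\lambda(t_j:j\in B(w))\,\epsilon(w)\in\ZZ
\end{equation}
is the degree of the Schur class $s_\lambda$ of the dual tautological subbundle class of $N$ on $\Pi_E$; see \cite[Remark~9.15]{BF22}. The following theorem rests on a K\"ahler package established by Larson and Partida.

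\begin{theorem}[Larson, Stapledon {\cite[Theorem~1.1 and Section~1.1]{LS}}]\label{thm:LS}
For every matroid $N$ on $E$ and every partition $\lambda$ of $|E|-1$, we have $d_\lambda(N)\ge0$.
\end{theorem}

\section{Syzygies of matrix orbit closures}\label{sec:syz}

It is convenient to let the number of rows vary. Let $L\subseteq k^n$ be a subspace with matroid $M$, and let $\ell\ge1$. Define $X_L(\ell)$ to be the closure of the set of $\ell$-by-$n$ matrices whose row space lies in $L\tau$ for some $\tau\in T$. If $v$ has $\ell$ rows and row space $L$, then $X_L(\ell)=X_v$. We write $A=\Sym(k^\ell\otimes k^n)$ for the coordinate ring of $\AA^{\ell\times n}$.

The map $\tau\mapsto L\tau$ extends to a morphism from $\Pi=\Pi_{[n]}$ onto the torus orbit closure $Y$ of $L$ in the Grassmannian. Let $\cS$ and $\cQ$ be the pullbacks of the tautological sub- and quotient bundles. For a partition $\lambda$ with conjugate $\lambda'$ and a weight $a$ of $T$, put
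\[
\beta_{i,\lambda,a}(L)=\dim H^{|\lambda|-i}(\Pi,\SS^{\lambda'}\cQ^*)_a .
\]
This is zero unless $|a|=|\lambda|$. The next statement is essentially \cite[Remark~5.3]{BF22}.

\begin{proposition}\label{prop:weyman}
If $\lambda$ has at most $\ell$ parts, then $\beta_{i,\lambda,a}(L)$ is the multiplicity of $\SS^\lambda(k^\ell)\otimes t^a$ in $\Tor_i^A(k[X_L(\ell)],k)$.
\end{proposition}
\begin{proof}
The variety $Y$ is the normal toric variety of the base polytope of $M$, and this polytope defines a nef line bundle on $\Pi$. By Demazure vanishing the derived pushforward of $\OO_\Pi$ is $\OO_Y$, so pulling back a vector bundle from $Y$ does not change its cohomology.

By \cite[Theorem~5.1 and Proposition~5.2]{BF22}, each $\SS^\kappa\cS^*$ has no higher cohomology, and $\SS^\kappa(k^n)$ surjects onto its global sections. Let $Z$ be the total space of $\cS^{\oplus\ell}$. The Cauchy formula shows that $\OO_Z$ has no higher cohomology and that $A\to H^0(Z,\OO_Z)$ is onto. The kernel is the ideal of the image of $Z$, which is $X_L(\ell)$. The geometric method \cite[Theorems~5.1.2 and~5.4.1]{Weyman} now gives
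\[
\Tor_i^A(k[X_L(\ell)],k)=\bigoplus_dH^{d-i}\bigl(\Pi,\textstyle\bigwedge^d(k^\ell\otimes\cQ^*)\bigr),
\]
and we apply the dual Cauchy formula.
\end{proof}

\begin{lemma}\label{lem:restrict}
Let $a$ be supported on $J\subseteq[n]$, and let $L_J$ be the projection of $L$ to $k^J$. The ideals of $X_L(\ell)$ and $X_{L_J}(\ell)$ have the same component of weight $a$, and $\beta_{i,\lambda,a}(L)=\beta_{i,\lambda,a}(L_J)$.
\end{lemma}
\begin{proof}
A polynomial of weight $a$ involves only the columns in $J$, and $X_L(\ell)$ projects dominantly to $X_{L_J}(\ell)$. This proves the first claim. It follows that the Koszul complexes computing $\Tor$ agree in weight $a$.
\end{proof}

We may therefore assume that all $a_j$ are positive. Put $\mu=\lambda'$ and $d=|\mu|=|a|$. Let $W=k^n/L$, and let $g_1,\dots,g_n\in W$ be the images of the standard basis vectors. This is the Gale dual configuration, and its matroid is $M^\perp$. For $F\subseteq[n]$ let $W_F$ be the span of the $g_j$ with $j\in F$.

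A choice of complement to $W_F$ grades $\SS^\mu W$ by degree in $W_F$. Let $\ord_Ff$ be the lowest degree in which $f\in\SS^\mu W$ has a non-zero component, with $\ord_F0=\infty$. This does not depend on the complement. Define
\[
R_F=\{f\in\SS^\mu W:\ord_Ff>a(F)\}^\perp\subseteq(\SS^\mu W)^*.
\]
Let $C_\bullet$ be the complex with $C_0=(\SS^\mu W)^*$ and
\[
C_p=\bigoplus_{F_1\subsetneq\dots\subsetneq F_p}R_{F_1}\cap\dots\cap R_{F_p},
\]
where the $F_i$ are flats of $M^\perp$ other than $\emptyset$ and $[n]$. The differential is the alternating sum of the inclusions obtained by omitting one flat.

\begin{theorem}\label{thm:complex}
If all $a_j$ are positive, then $\beta_{i,\lambda,a}(L)=\dim H_{n-1-d+i}(C_\bullet)$.
\end{theorem}
\begin{proof}
The cohomology of an equivariant bundle on a complete toric variety is computed by the complex whose term of degree $q$ is the sum of the spaces of sections over the affine charts of the cones of codimension $q$. This is the Serre dual form of Klyachko's complex \cite[Section~4.1]{Kly90}. We describe its part of weight $a$.

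The fiber of $\cQ^*$ at the identity is $W^*\subseteq k^n$. Embed $\SS^\mu\cQ^*$ as a subbundle of the trivial bundle with fiber $(k^n)^{\otimes d}$. Over the dense torus, a section of weight $a$ is determined by its value $c\in(\SS^\mu W)^*\subseteq(W^{\otimes d})^*$ at the identity, and any $c$ can occur. The coordinates of this section are
\[
c(g_{j_1}\otimes\dots\otimes g_{j_d})\cdot\frac{\tau^a}{\tau_{j_1}\cdots\tau_{j_d}}.
\]
Along the divisor of the ray $e_F$, the monomial here has order $a(F)-\#\{i:j_i\in F\}$. So the section is regular along this divisor if and only if $c$ kills all tensors with more than $a(F)$ factors in $W_F$, that is, if and only if $c\in R_F$. As $\Pi$ is smooth, a section extends to a chart exactly when it is regular along the divisors in that chart. Hence
\[
H^q(\Pi,\SS^\mu\cQ^*)_a=H_{n-1-q}(\widetilde C_\bullet),
\]
where $\widetilde C_\bullet$ is defined like $C_\bullet$, using all non-empty proper subsets.

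If a proper subset $F$ spans $W$, then $\ord_Ff\ge d>a(F)$ for all $f$, so $R_F=0$. Thus only non-spanning sets contribute. For these, the closure $\overline F$ in $M^\perp$ is a proper flat and $R_F\subseteq R_{\overline F}$. The usual chain homotopy between the identity and the closure operator sends a chain $(F_1,\dots,F_p)$ to a signed sum of the chains $(F_1,\dots,F_i,\overline F_i,\dots,\overline F_p)$, with degenerate chains omitted. By the inclusion just noted, this homotopy is defined on $\widetilde C_\bullet$. So $C_\bullet$ is a deformation retract of $\widetilde C_\bullet$.
\end{proof}

\begin{remark}\label{rem:complex}
We will use the following properties of $C_\bullet$.
\begin{enumerate}
\item The number $\dim C_p$ depends only on $M$, $\mu$ and $a$, since $\GL(W)$ acts transitively on flags of given dimensions.
\item If some $g_j=0$, the complex is exact. Indeed, either $W=0$, or the smallest flat $F$ has $R_F=C_0$ and is a cone point.
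\item If no $g_j$ is zero, then $C_p=0$ for $p\ge\dim W$. The complex depends only on the distinct points of $\PP W$ given by the $g_j$ and on the total weight $a(P)$ of each point $P$. We call the flats of ranks one and two \emph{points} and \emph{lines}.
\item The dual of $H_0(C_\bullet)$ is
\[
\Gamma=\{f\in\SS^\mu W:\ord_Ff>a(F)\text{ for all flats }F\ne\emptyset,[n]\}.
\]
\end{enumerate}
\end{remark}

When $\dim W=3$ and $\mu=(b,b,c)$, we have $\SS^\mu W=\Sym^{b-c}W^*\otimes(\det W)^b$. So $f$ is a form of degree $b-c$ on the plane $\PP W$. For a point $P$ and a line $F$,
\begin{equation}\label{eq:plane}
\ord_Pf=c+\mult_Pf,\qquad\ord_Ff=b+c+\mult_Ff,
\end{equation}
where $\mult$ denotes the order of vanishing. In this case $\Gamma$ is a linear system of plane curves with assigned multiplicities.

\section{Matroid invariance of Betti numbers}\label{sec:inv}

This section proves the positive assertions of Theorem~\ref{thm:a}. The hook-shaped coefficients of the Hilbert series were known to be matroid invariants before \eqref{eq:BF}; see \cite{Berget,BF18}. The same holds for the syzygies.

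\begin{proposition}\label{prop:hook}
If $\lambda$ has at most two parts or is a hook, then $\beta_{i,\lambda,a}(L)$ is determined by $M$.
\end{proposition}
\begin{proof}
The variety $X_L(2)$ is the affine Schubert variety of the pair $(L,L)$ studied in \cite{BF24}. If $M$ has no loops, \cite[Theorem~B]{BF24} says that its ideal has a monomial initial ideal which depends only on $M$ and has the same $\ZZ^n$-graded Betti numbers. That result is stated over the complex numbers, which suffices because $L$ is defined over a finitely generated field. No $\ZZ^2\times\ZZ^n$-graded Betti number decreases on passing to an initial ideal, so these finer numbers also agree. They determine the character of each $\Tor_i$. A loop of $M$ merely tensors the resolution with a Koszul complex. This settles the case of two parts.

Now let $\lambda$ be a hook and take $\ell$ large. The ideal of $X_L(\ell)$ is $\bigoplus_\kappa\SS^\kappa(k^\ell)\otimes I_\kappa$, where $I_\kappa$ is spanned by the weight vectors in the kernel of $\SS^\kappa(k^n)\to\SS^\kappa(L^*)$. By the Littlewood--Richardson rule, the $\SS^\lambda(k^\ell)$-isotypic part of the Koszul complex depends only on the subspaces $I_\kappa$ with $\kappa\subseteq\lambda$. These $\kappa$ are hooks, so $\SS^\kappa$ is a summand of a functor $\Sym^p\otimes\bigwedge^q$.

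It is therefore enough to show that $M$ determines, in each weight $b$, the kernel of restriction of polynomial $q$-forms from $k^n$ to $L$. In coordinates $y_1,\dots,y_n$, the forms of weight $b$ have the basis $y^b\bigwedge_{j\in J}dy_j/y_j$, where $J$ runs over the $q$-subsets of the support of $b$. If the support contains a loop, all of these restrict to zero. Otherwise their linear relations on $L$ are those among the forms $\bigwedge_{j\in J}dy_j/y_j$. These depend only on $M$, by the theorem of Orlik and Solomon \cite{OS}.
\end{proof}

Projecting $L$ to a subset of the coordinates does not increase its codimension. So by Lemma~\ref{lem:restrict} and Remark~\ref{rem:complex}(2), in the two propositions below we may assume that all $a_j$ are positive and all $g_j$ are non-zero.

\begin{proposition}\label{prop:corank2}
If $L$ has codimension at most two, then every $\beta_{i,\lambda,a}(L)$ is determined by $M$.
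\end{proposition}
\begin{proof}
If $\dim W\le1$ the complex has only the term $C_0$. Let $\dim W=2$ and $\mu=(\mu_1,\mu_2)$, so that $\SS^\mu W=\Sym^{\mu_1-\mu_2}W\otimes(\det W)^{\mu_2}$. For a point $P$, the number $\ord_Pf-\mu_2$ is the exponent with which a generator of $W_P$ divides the binary form $f$. Hence
\[
\dim\Gamma=\max\Bigl(0,\ \mu_1-\mu_2+1-\sum_P\max\bigl(0,a(P)+1-\mu_2\bigr)\Bigr).
\]
This determines $\dim H_0$, and the Euler characteristic determines $\dim H_1$.
\end{proof}

\begin{lemma}\label{lem:top}
If $\dim W=3$ and no $g_j$ is zero, then $\dim H_2(C_\bullet)$ is determined by $M$, $\mu$ and $a$.
\end{lemma}
\begin{proof}
By Remark~\ref{rem:complex}(3) we may merge proportional vectors $g_j$, adding their weights, and so assume that $M^\perp$ is simple. Take $\ell$ large and let $I$ be the ideal of $X_L(\ell)$. By Theorem~\ref{thm:complex}, $\dim H_2$ is a multiplicity in the part of total degree $d$ of $\Tor_i(A/I,k)=\Tor_{i-1}(I,k)$, where $i=d-n+3$. The Koszul complex shows that this representation depends only on the subspaces $I_{d-i}$ and $I_{d-i+1}$ of $A$, that is, on $I_{n-3}$ and $I_{n-2}$.

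A weight of total degree at most $n-2$ is supported on a set $J$ of size $n-2$. The two vectors $g_j$ with $j\notin J$ are independent, so $L_J$ is a hyperplane in $k^J$. A hyperplane is determined by its matroid up to scaling of the coordinates. Hence $X_{L_J}(\ell)$ depends only on $M$, and by Lemma~\ref{lem:restrict} so do $I_{n-3}$ and $I_{n-2}$.
\end{proof}

\begin{proposition}\label{prop:36}
If $n\le6$, $L$ has codimension at most three, and $\lambda$ has at most three parts, then $\beta_{i,\lambda,a}(L)$ is determined by $M$.
\end{proposition}
\begin{proof}
By Proposition~\ref{prop:corank2} we may assume $\dim W=3$, and then that $\mu$ fits in a $3$-by-$3$ box. By Lemma~\ref{lem:top} and the Euler characteristic, it suffices to show that $\dim\Gamma$ is determined. At most four points spanning the plane are determined by their matroid up to projective equivalence. So we assume that there are five or six distinct points.

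If $W$ is a direct sum of subspaces $W_{F_i}$ for proper flats $F_i$, and $0\ne f\in\Gamma$, then
\[
d\ge\sum_i\ord_{F_i}f\ge\sum_i\bigl(a(F_i)+1\bigr).
\]
Applied to three non-collinear points, this gives $\Gamma=0$ when $d\le5$. Applied to a line and a point, it gives $\Gamma=0$ when all but one of the points are collinear. We may thus assume that $d\ge6$ and that some four of the points are in general position. The remaining possibilities for $\mu$ are as follows.

\emph{$\mu=(2,2,2)$ or $(3,3,3)$.} The space $\SS^\mu W$ is one-dimensional, and $\ord_F$ depends only on $\dim W_F$.

\emph{$\mu=(3,3)$.} By \eqref{eq:plane}, an element of $\Gamma$ is a cubic singular at all the points. The singular locus of a plane cubic is a line or has at most three points. So $\Gamma=0$.

\emph{$\mu=(3,3,1)$.} An element of $\Gamma$ is a conic with multiplicity at least $a(P)$ at each point $P$. As $d=7$, some point $P_0$ has weight at least two. A non-zero element is therefore a pair of lines through $P_0$ containing all the points. The points are not collinear, so each of these two lines is spanned by a flat, and the pair is unique. Whether such a pair exists, and its multiplicity along each flat, can be read from the matroid.

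\emph{$\mu=(3,3,2)$.} Here $f$ is a linear form. Each condition is vacuous, forces $f=0$, or says that $f$ vanishes on $W_F$. So $\Gamma$ is the annihilator of a set of the $g_j$ which is determined by $M$ and $a$.

\emph{$\mu=(3,2,2)$.} Here $\SS^\mu W=W\otimes(\det W)^2$. For $f\ne0$, the number $\ord_Ff$ is $2\dim W_F+1$ if $f\in W_F$ and $2\dim W_F$ otherwise. Each condition is vacuous, forces $f=0$, or says that $f\in W_F$. The last case occurs for points of weight two and lines of weight four. Since $d=7$, two lines of weight four meet in a point of the configuration. So the intersection of these subspaces $W_F$ is spanned by the intersection of the flats $F$.

\emph{$\mu=(3,2,1)$.} Here $\SS^\mu W=\mathfrak{sl}(W)\otimes(\det W)^2$, and $\ord_Pf\ge2$ says that $W_P$ is an eigenline of $f$. A traceless endomorphism with four eigenlines in general position is zero. So $\Gamma=0$.
\end{proof}

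\section{Failure of matroid invariance}\label{sec:fail}

Let $v=(z_j^{i-1})$ be an $r$-by-$n$ Vandermonde matrix with distinct nodes $z_j$. By Lagrange interpolation its kernel consists of the vectors $\bigl(p(z_j)/\prod_{i\ne j}(z_j-z_i)\bigr)_j$ with $\deg p<n-r$. In particular, when $n-r=3$ its Gale dual lies on a smooth conic. We write $\beta_{i,\lambda,a}(v)$ for the numbers attached to the row space of $v$.

\begin{proposition}\label{prop:conic}
Let $r\ge4$ and $n=r+3$. Write $n=2b+1-\delta$ with $\delta\in\{0,1\}$. Let $\lambda'=(b,b,1)$ and $a=(1+\delta,1,\dots,1)$. Then $\lambda$ has at most $r$ parts, and $\beta_{1+\delta,\lambda,a}(v)$ is larger for a Vandermonde matrix than for a general one.
\end{proposition}
\begin{proof}
We have $3+\delta\le b\le r$. By Theorem~\ref{thm:complex} the number in question is $\dim\Gamma$. Every line has weight at most $3$, so by \eqref{eq:plane} the lines impose no conditions. Thus $\Gamma$ is the space of forms of degree $b-1$ with multiplicity at least $a_j$ at each $g_j$.

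The point $g_1$ imposes $1+2\delta$ independent conditions. Each further general point lowers the dimension by one, until the dimension is zero. So for general $v$,
\[
\dim\Gamma=\max\Bigl(0,\tbinom{b+1}2-n-2\delta\Bigr)=\max\Bigl(0,\tbinom{b-1}2-\delta-2\Bigr).
\]
Suppose instead that the points lie on a smooth conic. Since $|a|=2b+1>2(b-1)$, B\'ezout's theorem shows that the conic divides every element of $\Gamma$. The other factor is any form of degree $b-3$ with multiplicity at least $\delta$ at $g_1$. So $\dim\Gamma=\binom{b-1}2-\delta$, which is positive.
\end{proof}

\begin{example}
Take $(r,n)=(4,7)$. If the columns of $v$ are seven points on a twisted cubic, the minimal generators of the ideal of $X_v$ include a copy of $\SS^{(3,2,2)}(k^4)$ in weight $(1,\dots,1)$. For general $v$ they include none.
\end{example}

For matrices with three rows the jump occurs further along the resolution.

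\begin{proposition}\label{prop:37}
Let $v\in\AA^{3\times7}$ have the uniform matroid, and let $\lambda=(3,3,1)$ and $a=(1,\dots,1)$. Then $\beta_{3,\lambda,a}(v)$ is the dimension of the space of linear relations among $v_1^2,\dots,v_7^2\in\Sym^2(k^3)$. It is $1$ for general $v$ and $2$ for a Vandermonde matrix.
\end{proposition}
\begin{proof}
Here $\dim W=4$ and $\mu=(3,2,2)$, and we must compute $H_2(C_\bullet)$. The flats that occur are the sets of size $1$, $2$ or $3$. The space $(\SS^\mu W)^*$ is the tensor product of $(\det W)^{-2}$ with the kernel of the contraction $\Sym^2W\otimes W^*\to W$. In this kernel, $R_F$ is the part of degree at least $|F|$ in $W_F$, where $W$ has degrees $0$ and $1$, and $W^*$ has degrees $0$ and $-1$. Hence $R_F=0$ for $|F|=3$, and
\[
R_{ij}=\Sym^2W_{ij}\otimes W_{ij}^\perp,\qquad R_i\cap R_{ij}=g_iW_{ij}\otimes W_{ij}^\perp.
\]
So $C_3=0$. An element of $H_2$ is a family of vectors $c_{i,ij}\in R_i\cap R_{ij}$ with $c_{i,ij}+c_{j,ij}=0$ for all $i\ne j$ and $\sum_jc_{i,ij}=0$ for all $i$.

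The first condition says that $c_{i,ij}=g_ig_j\otimes\phi_{ij}$ with $\phi_{ij}=-\phi_{ji}\in W_{ij}^\perp$. Put $\phi_{ii}=0$. After division by $g_i$, the second condition reads $\sum_jg_j\otimes\phi_{ij}=0$. The space of linear relations among the $g_j$ is $L$. So the second condition says that for every $y\in W$, the skew-symmetric matrix $(\phi_{ij}(y))$ has its rows in $L$, that is, lies in $\bigwedge^2L$. Equivalently,
\[
\phi_{ij}(y)=\det(v_i,v_j,\psi(y))
\]
for a unique linear map $\psi:W\to k^3$.

It remains to impose $\phi_{ij}(g_i)=0$ for all $i$ and $j$. This says that $\psi(g_i)=\gamma_iv_i$ for scalars $\gamma_i$. Given such scalars, the map $\psi$ exists if and only if $\sum_ix_i\gamma_iv_i=0$ for all $x\in L$, that is, if and only if $\sum_i\gamma_iv_i^2=0$. Finally, the $v_i^2$ span a space of dimension $6$ for general $v$, and of dimension $5$ for a Vandermonde matrix.
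\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:a}]
Propositions~\ref{prop:hook}, \ref{prop:corank2} and~\ref{prop:36} show that (2) implies (1), and they give the last sentence of the theorem.

If (2) fails, then either $r=3$ and $n\ge7$, or $r\ge4$ and $n\ge r+3$. Apply Proposition~\ref{prop:37} to the first $7$ columns in the first case, and Proposition~\ref{prop:conic} to the first $r+3$ columns in the second. By Lemma~\ref{lem:restrict}, some irreducible representation occurs in some $\Tor_i$ more often for a Vandermonde matrix than for a general matrix. So (1) fails.

To compare total Betti numbers, let $v$ vary over the irreducible variety of matrices with uniform matroid. The weight space $k[X_v]_a$ is the image of the linear map $A_a\to k[\GL_r]$ given by restriction to $\GL_r\,v$. This map depends algebraically on $v$ and has constant rank by \eqref{eq:BF}. So the Koszul complex in each weight is a complex of vector bundles. By semicontinuity, every multiplicity in $\Tor_i$ is smallest for general $v$. Hence $\dim\Tor_i$ is strictly larger for a Vandermonde matrix, for the $i$ found above.
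\end{proof}

\section{Explicit formula for the Schur expansion}\label{sec:schur}

From now on matroids need not be realizable. For a matroid $N$ on $E$ put
\[
\chi_\lambda(N)=\sum_ws_\lambda(t_j:j\in B(w))\,D(w).
\]
When $E$ is empty we read this as $1$ for $\lambda=\emptyset$ and $0$ otherwise. By the Cauchy identity,
\[
\frac{\K(M)}{\prod_{i,j}(1-u_it_j)}=\sum_\lambda s_\lambda(u)\,\chi_\lambda(M).
\]
Since $\K(M)$ is a polynomial, $\chi_\lambda(M)$ is a homogeneous polynomial of degree $|\lambda|$, and $m_{\lambda,a}(M)$ is its coefficient of $t^a$. It is zero if $\lambda$ has more than $\rk M$ parts. For $|\lambda|=|E|$ let $m_\lambda(N)$ be the coefficient of $t_E=\prod_{j\in E}t_j$ in $\chi_\lambda(N)$. Define symmetric functions
\[
\Psi(N)=\sum_{|\lambda|=|E|}m_\lambda(N)s_\lambda,\qquad\Phi(N)=\sum_{|\lambda|=|E|-1}d_\lambda(N)s_\lambda.
\]

We will use three telescoping sums. Inserting a new letter $e$ between adjacent letters $b,c$ of a non-empty word $w$ multiplies $\epsilon(w)$ by
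\[
\frac1{t_b-t_e}-\frac1{t_c-t_e},
\]
and multiplies $D(w)$ by $t_e$ times this. Placing $e$ after the last letter $b$ multiplies them by $1/(t_b-t_e)$ and $1+t_e/(t_b-t_e)$ respectively. So, summing over the words $w'$ obtained by inserting $e$ anywhere after a given letter $j$,
\begin{equation}\label{eq:after}
\sum_{w'}\epsilon(w')=\frac{\epsilon(w)}{t_j-t_e},\qquad\sum_{w'}D(w')=\frac{t_j\,D(w)}{t_j-t_e}.
\end{equation}
Placing $e$ first multiplies $\epsilon(w)$ by $1/(t_e-t_{w_1})$. Summing over all positions of $e$ therefore gives
\begin{equation}\label{eq:all}
\sum_{w'}\epsilon(w')=0.
\end{equation}

The following reduction is familiar for realizable matroids; compare the divided difference formula of \cite[Theorem~9.3]{BF18}.

\begin{lemma}\label{lem:polarize}
We have $\chi_\lambda(N)|_{t_j=0}=\chi_\lambda(N\setminus j)$ for all $j\in E$, and $m_{\lambda,a}(M)=m_\lambda(M^a)$.
\end{lemma}
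\begin{proof}
At $t_j=0$ the factor $D(w)$ vanishes unless $j$ is last in $w$. If $j$ is last, the term of $w$ becomes the term in $\chi_\lambda(N\setminus j)$ of the word with $j$ removed. This proves the first claim. In particular, $\chi_\emptyset(N)=1$.

Let $N'$ be obtained from $N$ by adding a parallel copy $e$ of $j$. If $e$ comes after $j$ in an ordering, then removing $e$ does not change the greedy basis. The same holds with $e$ and $j$ exchanged. So \eqref{eq:after} gives
\[
\chi_\lambda(N')=\frac{t_j\,\chi_\lambda(N)-t_e\,\chi_\lambda(N)|_{t_j=t_e}}{t_j-t_e}.
\]
This operation replaces $t_j^c$ by $\sum_{p+q=c}t_j^pt_e^q$. Now build $M^a$ from $M$ by deleting the elements with $a_j=0$ and adding parallel copies one at a time.
\end{proof}

Adjoin a new element $0$ to $E$. For an ordering $w=(w',0,w'')$ of $E\cup0$, let $B(w')$ be the independent set chosen greedily from $w'$, and put
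\[
(s_\lambda^N)_w=s_\lambda\bigl(t_j-t_0:j\in B(w')\bigr).
\]
Exchanging adjacent letters $b,c\in E$ either leaves $B(w')$ unchanged or replaces one of them by the other. Moving $b$ past $0$ adds or removes at most the variable $t_b-t_0$. So $s_\lambda^N$ is an equivariant Chow class on $\Pi_{E\cup0}$. Up to conventions, it is pulled back from the augmented tautological classes of Eur, Huh and Larson \cite{EHL}. The next identity is the link between $K$-theory and the Chow ring.

\begin{proposition}\label{prop:KtoChow}
If $|\lambda|=|E|$, then $m_\lambda(N)=\int_{\Pi_{E\cup0}}s_\lambda^N$.
\end{proposition}
\begin{proof}
The sum \eqref{eq:loc} for the integral is a constant, so we may set $t_0=0$. Group the orderings by the set $J$ of letters of $w'$, and write $\epsilon(w',0,w'')=\epsilon(w',0)\,\epsilon(0,w'')$. We have $\epsilon(w',0)=D(w')/t_J$. Repeated use of \eqref{eq:after} gives $\sum_{w''}\epsilon(0,w'')=(-1)^{|E\setminus J|}/t_{E\setminus J}$. Hence
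\[
\int_{\Pi_{E\cup0}}s_\lambda^N=\frac1{t_E}\sum_{J\subseteq E}(-1)^{|E\setminus J|}\chi_\lambda(N|J).
\]
By Lemma~\ref{lem:polarize} and inclusion--exclusion, the sum on the right consists of the terms of $\chi_\lambda(N)$ that involve every variable. The degree is $|E|$, so the only such term is $m_\lambda(N)\,t_E$.
\end{proof}

\begin{lemma}\label{lem:strata}
Let $\pi=(E_1,\dots,E_p)$ be an ordered set partition of $E\cup0$ with $0\in E_q$. For $i\le q$ let $N_i$ be the restriction of $N/(E_1\cup\dots\cup E_{i-1})$ to $E_i\setminus0$. If $|\lambda|=\dim\Pi_\pi$, then $\int_{\Pi_\pi}s_\lambda^N$ is the coefficient of $s_\lambda$ in
\[
\Phi(N_1)\cdots\Phi(N_{q-1})\,\Psi(N_q).
\]
\end{lemma}
\begin{proof}
For an ordering $w^1\cdots w^p$ as in \eqref{eq:loc}, the set $B(w')$ is the disjoint union of the corresponding greedy sets of $N_1,\dots,N_q$. Split the variables accordingly, and expand
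\[
s_\lambda(x^1,\dots,x^q)=\sum c^\lambda_{\kappa_1,\dots,\kappa_q}\,s_{\kappa_1}(x^1)\cdots s_{\kappa_q}(x^q),
\]
where $c^\lambda_{\kappa_1,\dots,\kappa_q}$ is the coefficient of $s_\lambda$ in $s_{\kappa_1}\cdots s_{\kappa_q}$. Put $\kappa_i=\emptyset$ for $i>q$.

For each term, the sum \eqref{eq:loc} factors as a product of $p$ sums. The $i$th is a homogeneous polynomial of degree $|\kappa_i|-|E_i|+1$. These degrees add up to zero, so the product vanishes unless each of them is zero. In that case the factor is $d_{\kappa_i}(N_i)$ for $i<q$, since translating all the variables by $t_0$ does not change a constant. It is $m_{\kappa_q}(N_q)$ for $i=q$ by Proposition~\ref{prop:KtoChow}, and $1$ for $i>q$. If some block after $E_q$ is not a singleton, both numbers in the statement are zero for degree reasons.
\end{proof}

\begin{proposition}\label{prop:delcon}
For every $e\in E$,
\[
\Psi(N\setminus e)=\sum_{e\in J\subseteq E}\Phi(N|J)\,\Psi(N/J).
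\]
\end{proposition}
\begin{proof}
The divisor of the character $\tau_e/\tau_0$ gives the relation
\[
\sum_{e\notin J\subseteq E}[\Pi_{(J\cup0,\,E\setminus J)}]=\sum_{e\in J\subseteq E}[\Pi_{(J,\,(E\setminus J)\cup0)}]
\]
on $\Pi_{E\cup0}$. Integrate $s_\lambda^N$ over both sides, where $|\lambda|=|E|-1$, and apply Lemma~\ref{lem:strata}. On the left only $J=E\setminus e$ contributes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}(1)]
By Lemma~\ref{lem:polarize} and Theorem~\ref{thm:LS}, it suffices to prove that
\begin{equation}\label{eq:trunc}
\Psi(N)=\sum_{h=1}^{\rk N}\Phi(N^{(h)})
\end{equation}
for every matroid $N$ on a non-empty set $E$. We use induction on the rank. In rank zero both sides vanish.

Otherwise apply Proposition~\ref{prop:delcon} to the free extension $N^+=N^{(\rk N)}$ and its new element $e$, so that $N^+\setminus e=N$. The set $J=E\cup e$ contributes $\Phi(N^+)$. The set $J=\{e\}$ contributes $\Psi(N^+/e)$, and $N^+/e$ is the truncation of $N$ to rank $\rk N-1$. By induction these two terms add up to the right side of \eqref{eq:trunc}.

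Every other $J$ contributes zero. If $J\setminus e$ spans $N$, then $N^+/J$ is non-empty of rank zero, so $\Psi(N^+/J)=0$. If $J\setminus e$ does not span, then $e$ is a coloop of $N^+|J$. The greedy basis then does not depend on the position of $e$, so $\Phi(N^+|J)=0$ by \eqref{eq:all}.
\end{proof}

\section{The support of the Schur expansion}\label{sec:support}

When $M$ is realizable, one can produce non-zero multiplicities by multiplying highest weight vectors in the domain $k[X_v]$. The following inequality replaces that argument.

\begin{proposition}\label{prop:column}
Let $N$ be a matroid on $E$, and let $\lambda$ be a partition of $|E|$ with exactly $h\ge1$ parts. Let $\nu$ be obtained from $\lambda$ by removing its first column. If $I$ is an independent set of size $h$, and $\overline N$ is the truncation of $N$ to rank $h$, then
\[
m_\lambda(N)\ge m_\nu(\overline N\setminus I).
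\]
\end{proposition}
\begin{proof}
By \eqref{eq:trunc} and Theorem~\ref{thm:LS} we have $m_\lambda(N)\ge m_\lambda(\overline N)$. So we may assume that $N=\overline N$. Each $B(w')$ then has at most $h$ elements, and therefore $s_\lambda^N=s_{(1^h)}^N\,s_\nu^N$.

The functions $\Phi$ and $\Psi$ of every matroid have non-negative Schur coefficients, by Theorem~\ref{thm:LS} and \eqref{eq:trunc}. By Lemma~\ref{lem:strata} and the Littlewood--Richardson rule, the classes $s_{(1^h)}^N$ and $s_\nu^N$ are non-negative.

Let $\pi$ have first block $I\cup0$ and let $\pi'$ have first block $(E\setminus I)\cup0$, with all the other blocks singletons. Identify $\RR^{E\cup0}/\RR e_{E\cup0}$ with $\RR^E$. The cones of $\pi$ and $\pi'$ span $\RR^{E\setminus I}$ and $\RR^I$ respectively. Proposition~\ref{prop:KtoChow} and Lemmas~\ref{lem:displace} and~\ref{lem:strata} now give
\[
m_\lambda(N)\ge m_{(1^h)}(N|I)\cdot m_\nu(N\setminus I).
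\]
Finally, $\chi_{(1^h)}(N|I)=t_I\,\chi_\emptyset(N|I)=t_I$, so the first factor is $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:b}(2)]
Fix $J\subseteq[n]$, replace $t_j$ by $zt_j$ for $j\in J$, and consider degrees of rational functions in $z$. Each $D(w)$ has degree at most $0$. Since $|B(w)\cap J|\le\rk J$, the polynomial $s_\lambda(t_j:j\in B(w))$ has degree at most $\lambda_1+\dots+\lambda_{\rk J}$. The same bound therefore holds for $\chi_\lambda(M)$, and the inequalities are necessary.

Conversely, suppose they hold, and let $N=M^a$. Every subset $J$ of the ground set of $N$ then satisfies
\[
|J|\le\lambda_1+\dots+\lambda_{\rk J}=\sum_i\min(\lambda'_i,\rk J).
\]
Apply the matroid union theorem \cite[Chapter~11]{Oxley} to the matroids with rank functions $\min(\lambda'_i,\rk)$. It partitions the ground set into independent sets $I_i$ with $|I_i|\le\lambda_i'$. Equality holds for all $i$, because the ground set has $|\lambda|$ elements.

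We show that the existence of such a partition implies $m_\lambda(N)>0$, by induction on the number of columns of $\lambda$. For the empty partition $m_\lambda(N)=1$. Otherwise apply Proposition~\ref{prop:column} with $I=I_1$. The sets $I_2,I_3,\dots$ remain independent in $\overline N\setminus I_1$, so $m_\nu(\overline N\setminus I_1)>0$ by induction.
\end{proof}

\section{Consequences for tensor modules}\label{sec:tensor}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
By Schur--Weyl duality, the multiplicity of the Specht module indexed by $\lambda$ in $\mathfrak S(v)$ is the coefficient of $s_\lambda(u)\,t_1\cdots t_n$ in the Hilbert series of $k[X_v]$; see \cite[Section~7]{BF22}. By \eqref{eq:BF} this is $m_\lambda(M)$, so the first claim is \eqref{eq:trunc}.

Let $f^\lambda$ be the dimension of the Specht module, so that $\sum_\lambda f^\lambda s_\lambda=s_1^n$. Then $\sum_\lambda f^\lambda d_\lambda(M^{(h)})$ is the top self-intersection number of the nef divisor attached to the base polytope of $M^{(h)}$. This is the normalized $n$-dimensional volume of that polytope. Forgetting the coordinate of the free element identifies the polytope, unimodularly, with the part of the independence polytope of $M$ on which $h-1\le\sum_jx_j\le h$. Summing over $h$ gives the second claim.

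If $M$ is uniform then $M^{(h)}=U_{h,n+1}$. Klyachko's formula \cite{Kly85}, recalled in \cite[Theorem~5.3]{BF17}, gives
\[
d_\lambda(U_{h,n+1})=\sum_{i=0}^h(-1)^i\binom{n+1}is_\lambda(1^{h-i}).
\]
By \cite[Proposition~7.19.12]{Stanley}, this is the number of standard Young tableaux of shape $\lambda$ with exactly $h-1$ descents. Summing over $h\le r$ finishes the proof.
\end{proof}

Tableau formulas for the Schubert coefficients of further classes of matroids are given by Hamre, Schr\"oter, Vecchi and Verkama \cite{HSVV}.

\begin{example}
Let $M$ be the loopless matroid of rank $2$ on $[4]$ whose only parallel pair is $\{3,4\}$. Then $\K(M)=1-u_1u_2t_3t_4$ by \cite[Example~8.2]{BF22}. The coefficient of $t_1t_2t_3t_4$ in the Hilbert series is
\[
(u_1+u_2)^4-u_1u_2(u_1+u_2)^2=s_{(4)}+2s_{(3,1)}+s_{(2,2)}.
\]
In \eqref{eq:trunc}, the first term is $\Phi(U_{1,5})$ and the other two form $\Phi(M^{(2)})$. Thus $\dim\mathfrak S(v)=1+6+2=9$. The independence polytope is cut out of $[0,1]^4$ by $x_3+x_4\le1$ and $\sum_jx_j\le2$. Its volume is $\frac12-\frac18=\frac9{24}$, in agreement with Theorem~\ref{thm:c}.
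\end{example}

\end{document}
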